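\documentclass[a4paper, leqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=90pt]{geometry}
\usepackage{amsthm, amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\area}{ar}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
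\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Unitary supersingular loci at maximal parahoric level]{The supersingular locus of unitary Shimura varieties with maximal parahoric level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We give a closed formula for the dimension of the supersingular locus of the Shimura variety of $\mathrm{GU}(r,s)$ at an inert prime, for every signature and every maximal parahoric level. We determine when the top-dimensional components of the corresponding Rapoport--Zink space form a single orbit, and we show that the supersingular locus is in general not equidimensional.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime which is inert in a given imaginary quadratic field, let $\FF$ be an algebraic closure of $\FF_p$, and fix non-negative integers $r,s,h$ with $h\leq n:=r+s$. We write $\cM_h$ for the moduli space over $\FF$ of $n$-dimensional abelian varieties with the following data: an action of signature $(r,s)$ of the ring of integers, a compatible polarization whose kernel has $p$-part killed by $p$ and of order $p^{2h}$, and a fine enough level structure away from $p$. The values of $h$ correspond to the maximal parahoric subgroups of the unitary groups in $n$ variables over $\QQ_p$. The scheme $\cM_h$ has dimension $rs$ by \cite{Go}. Let $\cM_h^{ss}$ be its supersingular locus. It is uniformized by a Rapoport--Zink space. We denote the perfection of the underlying reduced scheme of this space by $X$, and the $p$-adic unitary group acting on it by $J$ (see section \ref{moduli}).

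The space $X$ does not change if we replace $r$ by $n-r$ or $h$ by $n-h$, so we assume that $r,h\leq n/2$. Put
\[
 m=\min(r,h),\qquad M=\max(r,h),
\]
and define $\delta,\delta'\in\{0,1\}$ by $\delta\equiv r+h$ and $\delta'\equiv n+r+h$ modulo $2$. The dimension of $X$ is known for hyperspecial level by work of Hamacher \cite{Ha2} and Zhu \cite{Zhu}. For signature $(1,n-1)$ it is known by work of Cho \cite{Cho}, which extends that of Vollaard and Wedhorn \cite{VW}.

\begin{theorem}\label{known}
\emph{(1)} If $h=0$, then $X$ is of pure dimension $\lfloor rs/2\rfloor$. \smallskip\\
\emph{(2)} If $r=1$ and $h\geq 1$, the irreducible components of $X$ are perfections of Deligne--Lusztig varieties. Their dimensions are $(s+n-h-\delta)/2$ and $(s+h-\delta')/2$.
\end{theorem}

Descriptions by Deligne--Lusztig varieties also exist for signature $(1,n-1)$ at smaller parahoric levels (see \cite{Mu}) and for the quasi-split group of signature $(2,2)$ (\cite{HP}, \cite{Wa}). They are special to these signatures. G\"ortz, He and Rapoport \cite{GHR} give a group-theoretic criterion for the dimension to take the largest possible value $rs$. The general dimension formulas beyond hyperspecial level require either a very special level \cite{Ha3}, which here means $h=0$, or a regular cocharacter (\cite{HY}, \cite{Sa}), which excludes $n\geq3$. To our knowledge no formula for general $r$ and $h$ has been proved or proposed. We prove the following.

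\begin{theorem}\label{results}
Let $r,h\leq n/2$. \smallskip\\
\emph{(1)} We have
\[
 \dim \cM_h^{ss}=\dim X=\left\lfloor \frac{rs+m\,(n-M-\delta)}{2}\right\rfloor .
\]
\emph{(2)} Let $m\geq1$. Then $J$ acts transitively on the set of top-dimensional irreducible components of $X$ if and only if $2M+\delta<n$. \smallskip\\
\emph{(3)} If $m\geq2$, or if $m=1$ and $2M+\delta<n$, then $X$ and $\cM_h^{ss}$ are not equidimensional.
\end{theorem}

So the dimension rises from $\lfloor rs/2\rfloor$ at $h=0$ to $rs$ at $h=r$, and then falls again. For signature $(2,n-2)$, for instance, it is $n-2$ for $h=0$, $\lfloor(3n-7)/2\rfloor$ for $h=1$, and $2n-2-h-\delta$ for $h\geq2$. Part (2) should be compared with the case $h=0$ and $rs$ even, in which there are $\binom{\lfloor n/2\rfloor}{\lfloor r/2\rfloor}$ orbits of components by Xiao and Zhu \cite{XZ}. Theorems \ref{known} and \ref{results} decide whether $X$ is equidimensional in all cases except $h=1$, $r\geq2$, $n\leq 2r+\delta$, which we leave open. We do not treat non-basic Newton strata or smaller parahoric subgroups.

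We cut $X$ by the Iwasawa decomposition and compare the pieces with subvarieties of the local model by a Lang map. This method is due to G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR}; see also \cite{XZ}. For $h=0$ the resulting subvarieties are Schubert cells, all of the same dimension. For $h>0$ they are in general reducible and of different dimensions. We split them into irreducible strata indexed by words, and express the dimension of a stratum as a signed area under a lattice path. The theorem then follows from an inequality for this statistic and from its cases of equality. Arguments of the latter kind, with statistics of permutations, were used for the $p$-rank strata of Siegel varieties by G\"ortz and Yu \cite{GY} and by Hamacher \cite{Ha1}.

The paper has three parts. Section \ref{background} describes $X$ in terms of lattices. In section \ref{sectdim} we construct the strata and prove the dimension formula. In section \ref{sectcomp} we locate the top-dimensional components in the Kottwitz--Rapoport (KR) stratification and deduce parts (2) and (3) of Theorem \ref{results}.

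\section{Background}\label{background}

The local statements hold over any non-archimedean local field $F$; the case of the introduction is $F=\QQ_p$. Let $\pi$ be a uniformizer and $\FF_q$ the residue field of $F$. Let $L$ be the completed maximal unramified extension of $F$, with ring of integers $\co$, residue field $\FF$ and Frobenius $\sigma$. Let $E\subset L$ be the quadratic extension of $F$. All schemes are replaced by their perfections, and we describe subschemes by their $\FF$-points. The symbol $\subset^j$ denotes an inclusion of colength $j$.

\subsection{Preliminaries on hermitian spaces}\label{herm}

Let $V$ be the $n$-dimensional hermitian space over $E$ whose determinant has valuation congruent to $\delta$ modulo $2$, and let $J$ be its group of isometries. The Witt index of $V$ is $d=(n-\delta-\delta')/2$. We call the indices $t$ with $d<t\leq n-d$ \emph{fixed}. We put $t^*=t$ for these, and $t^*=n+1-t$ for all other $t\in\{1,\dots,n\}$. Choose a basis $e_1,\dots,e_n$ with
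\[
 \{e_t,e_{t^*}\}=\pi^{\nu_t},\qquad \{e_t,e_{t'}\}=0\ \text{ for } t'\neq t^*,
\]
where $\nu_t=1$ for $\delta$ of the fixed indices, and $\nu_t=0$ for the other $\delta'$ fixed indices and for all indices which are not fixed.

Extend the form to $N=V\otimes_EL$ so that it is linear in the first and $\sigma$-linear in the second variable. For an $\co$-lattice $\Lambda\subset N$ put $\Lambda^\vee=\{x\in N;\ \{x,\Lambda\}\subset\co\}$. Then $\Lambda^{\vee\vee}=\tau\Lambda$, where $\tau=\mathrm{id}\otimes\sigma^2$. Define an automorphism $\theta$ of the group $\GL(N)$ by $\{\theta(g)x,gy\}=\{x,y\}$. It is the Frobenius of the unitary group of $V$. Its group of fixed points is $J$, and $(g\Lambda)^\vee=\theta(g)\Lambda^\vee$.

Let $N_j=\langle e_1,\dots,e_j\rangle$ for $0\leq j\leq d$ and for $n-d\leq j\leq n$. The graded pieces of this flag are lines, with the exception of one plane if there are two fixed indices. We identify $\gr N$ with $N$ by means of the basis. Let $U\subset\GL(N)$ be the group of elements which preserve the flag and act trivially on $\gr N$. The flag is self-dual, so $\theta(U)=U$.

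A \emph{chain} is a pair of lattices $\xi=(A,B)$ with $\pi A\subset B\subset^hA$. Its dual is the chain $\xi^\vee=(B^\vee,A^\vee)$. Choose a basis of $A/\pi A$ adapted both to the induced flag and to the subspace $B/\pi A$, and lift it compatibly with the $A\cap N_j$. This shows that $\xi\in U\cdot\gr\xi$. Hence the $U$-orbits of chains are the fibers of $\gr$, and $\gr(\xi^\vee)=(\gr\xi)^\vee$. These fibers are locally closed, and a bounded set of chains meets only finitely many of them.

\subsection{Moduli spaces and the KR stratification}\label{moduli}

We define
\begin{equation}\label{defX}
 X=\{\text{chains }(A,B);\quad \pi A\subset B^\vee\subset^rA,\quad \pi B\subset A^\vee\subset^rB\}.
\end{equation}
This is a basic affine Deligne--Lusztig variety. It is closed in the partial affine flag variety (\cite{Zhu}, \cite{BS}) and locally perfectly of finite type \cite{HV}. The inclusion $A^\vee\subset^{r+h}A$ explains our choice of $V$: for the other hermitian space the set (\ref{defX}) is empty.

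Let $F=\QQ_p$ with $p$ odd. We recall why $X$ is the space of the introduction, following \cite[\S2.3]{Cho}, where $r=1$. The points of the Rapoport--Zink space are the graded Dieudonn\'e lattices $\DD_0\oplus\DD_1$ in a fixed polarized isocrystal with Frobenius $\Phi$ such that
\[
 p\DD_1^\perp\subset\DD_0\subset^h\DD_1^\perp,\qquad p\DD_0\subset\Phi\DD_1\subset^r\DD_0,\qquad p\DD_1\subset^r\Phi\DD_0\subset\DD_1 .
\]
On $N=\DD_0[1/p]$ put $\{x,y\}=cp^{-1}\langle x,\Phi y\rangle$, where $c$ is a unit with $\sigma(c)=-c$. For $A=\DD_1^\perp$ and $B=\DD_0$ we have $A^\vee=\Phi\DD_1$ and $B^\vee=p(\Phi\DD_0)^\perp$, so the conditions become those of (\ref{defX}). By Dieudonn\'e theory over perfect rings (Gabber, see \cite{Lau}) this bijection is an isomorphism of perfect schemes, as in \cite[\S3]{Zhu}. By the uniformization theorem \cite[Thm.~6.30]{RZ}, the perfection of $\cM^{ss}_h$ has an \'etale covering by copies of $X$. It therefore suffices to prove Theorem \ref{results} for $X$.

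Multiplying the form by $\pi^{-1}$ replaces $\Lambda^\vee$ by $\pi\Lambda^\vee$. After this change on the target, the maps $(A,B)\mapsto(B,\pi A)$ and $(A,B)\mapsto(B^\vee,A^\vee)$ identify $X$ $J$-equivariantly with the spaces for $(r,n-h)$ and for $(n-r,h)$. This justifies the assumption $r,h\leq n/2$, which we keep from now on.

By a \emph{module} we mean a pair of $\FF$-vector spaces $Q=(Q_1,Q_2)$ with linear maps $f_1:Q_1\to Q_2$ and $f_2:Q_2\to Q_1$ such that both compositions vanish. For $i\in\{1,2\}$ we write $i'=3-i$. A point $(A,B)\in X$ defines the module $(A/B^\vee,B/A^\vee)$, where $f_1$ is multiplication by $\pi$ and $f_2$ is induced by the inclusion. The ranks
\[
 \rho_1=\rk f_1,\qquad\rho_2=\rk f_2
\]
are $J$-invariant lower semicontinuous functions on $X$. The fibers of $(\rho_1,\rho_2)$ are the KR strata of $X$.

\section{The dimension of the supersingular locus}\label{sectdim}

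\subsection{A stratification indexed by words}

The operation $\gr$ preserves inclusions and colengths and commutes with duality. So it maps $X$ to the set of graded points of $X$, which we describe first.

\begin{lemma}\label{diagonal}
Every graded point of $X$ is of the form $A=\bigoplus\pi^{\alpha_t}\co e_t$, $B=\bigoplus\pi^{\beta_t}\co e_t$.
\end{lemma}

\begin{proof}
Only the two-dimensional graded piece needs an argument. It has an orthogonal basis $e,e'$ with $\{e,e\}=1$ and $\{e',e'\}=\pi$. Put $\Lambda_0=\co e+\co e'$. For $x=ae+be'$ the two summands of $\{x,x\}=a\sigma(a)+\pi b\sigma(b)$ cannot have the same finite valuation. Thus $\{x,x\}\in\co$ implies $x\in\Lambda_0$. If $\Lambda$ is a lattice in this plane with $\Lambda^\vee\subset\Lambda$, we get $\Lambda^\vee\subset\Lambda_0\subset^1\Lambda_0^\vee\subset\Lambda$. Hence $\Lambda_0^\vee$ is the only lattice with $\Lambda^\vee\subset^1\Lambda$.

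The components of $A$ and $B$ in the plane, which we denote by the same letters, satisfy (\ref{defX}) for a pair $(r_0,h_0)$ with odd sum. For $(1,0)$ and $(0,1)$ we may take $\Lambda=A$, and $B$ equals $A$ or $A^\vee$. For $(2,1)$ we take $\Lambda=B$, and $\pi A=B^\vee$. For $(1,2)$ we have $\pi A=B\subset^1B^\vee$, so $B^{\vee\vee}\subset^1B^\vee$ and we take $\Lambda=B^\vee$. In each case $A$ and $B$ are diagonal.
\end{proof}

For a graded point, the $t$-th components of $A/B$, $A/B^\vee$ and $B/A^\vee$ have lengths
\[
 c_t=\beta_t-\alpha_t,\qquad a_t=-\beta_{t^*}-\alpha_t-\nu_t,\qquad b_t=-\alpha_{t^*}-\beta_t-\nu_t .
\]
These lie in $\{0,1\}$ and satisfy $a_t=b_{t^*}$ and $a_t-b_t=c_t-c_{t^*}$. This leaves six possibilities, which we denote by letters:
\[
\begin{array}{c|cccccc}
 &\sE_1&\sE_2&\sP_1&\sP_2&\sS_1&\sS_2\\ \hline
 (c_t,a_t,b_t)&(1,0,0)&(0,0,0)&(1,1,1)&(0,1,1)&(1,1,0)&(0,0,1)
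\end{array}
\]
We call $\sE_1,\sE_2,\sP_1,\sP_2$ \emph{loops}, and write $|\sx|$ for the number of occurrences of a letter $\sx$ in a given word. For a fixed index we have $a_t+c_t=-2\alpha_t-\nu_t$. So the word of length $n$ attached to a graded point has the following properties.
\begin{enumerate}
\item[(W1)] The letter at $t^*$ arises from the letter at $t$ by the involution which exchanges $\sS_1$ and $\sS_2$ and fixes the loops.
\item[(W2)] The letter at a fixed index $t$ is $\sE_1$ or $\sP_2$ if $\nu_t=1$, and $\sE_2$ or $\sP_1$ if $\nu_t=0$.
\item[(W3)] With $k=|\sS_1|=|\sS_2|$ we have
\begin{align*}
 h&=k+|\sP_1|+|\sE_1|,& r&=k+|\sP_1|+|\sP_2|,\\
 n-h&=k+|\sP_2|+|\sE_2|,& s&=k+|\sE_1|+|\sE_2|.
\end{align*}
\end{enumerate}
Conversely, given such a word, we may choose $\alpha_1,\dots,\alpha_d$ freely and solve uniquely for the other exponents. So every such word comes from a graded point of $X$, and this point is unique up to a diagonal element of $J$.

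\begin{definition}\label{admissible}
An \emph{admissible word} is a word with properties (W1)--(W3) in which every letter $\sS_i$ is marked either as \emph{opening}, written $\sO_i$, or as \emph{closing}, written $\sC_i$. We require that for $i=1,2$ every initial segment contains at least as many letters $\sO_{i'}$ as letters $\sC_i$.

For letters $\sx,\sy$ let $[\sx<\sy]$ be the number of pairs of indices $t<t'$, not both fixed, with $\sx$ at $t$ and $\sy$ at $t'$. We extend this symbol bilinearly, with $\sS_i=\sO_i+\sC_i$. The \emph{weight} of an admissible word $w$ is
\begin{equation}\label{weight}
 \ell(w)=\sum_{i=1}^2\Big([\sP_1+\sP_2+\sS_i<\sE_i]+[\sP_i+\sC_i<\sO_i]+[\sP_i+\sO_{i'}<\sC_i]\Big).
\end{equation}
\end{definition}

Fix a graded point $\xi=(A,B)\in X$ and put
\[
 Y_\xi=\{(A',B')\in U\xi^\vee;\quad \pi A\subset A'\subset A,\quad\pi B\subset B'\subset B\}.
\]
This is a locally closed subvariety of the local model. It is stable under the stabilizer $\Gamma$ of $\xi$ in $U$.

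\begin{proposition}\label{local}
The variety $Y_\xi$ is a disjoint union of non-empty, irreducible, locally closed, $\Gamma$-stable subsets $Y_{\xi,w}$. Here $w$ runs through the admissible words obtained by marking the word of $\xi$. We have $\dim Y_{\xi,w}=\ell(w)$, and on $Y_{\xi,w}$ the module $(A/A',B/B')$ satisfies $\rk f_i=|\sP_i|+|\sC_i|$.
\end{proposition}

\begin{proof}
The module $\cP=(A/\pi A,B/\pi B)$ is the direct sum of the modules $\cP^t$ belonging to the lines $Le_t$. If the letter at $t$ has subscript $i$, then $\cP^t$ has a basis $x_t,f_i(x_t)$ with $x_t\in\cP^t_i$. Hence $\Hom(\cP^t,Q)=Q_i$ for every module $Q$. The chain $\xi^\vee$ defines a submodule $\bigoplus\cF^t$ of $\cP$, where $\cF^t$ is $\cP^t$ for $\sE_i$, zero for $\sP_i$, and the line spanned by $f_i(x_t)$ for $\sS_i$. The variety $Y_\xi$ parametrizes the submodules $\cF\subset\cP$ with $\gr\cF=\bigoplus\cF^t$.

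Write $\cP^{\leq j}=\bigoplus_{t\leq j}\cP^t$. We choose the submodules $\cF\cap\cP^{\leq j}$ one after the other, along the flag. Suppose that one of them has been chosen, and let $Q=\cP^{\leq j}/(\cF\cap\cP^{\leq j})$. The choices for the next one are the graphs of the elements of $\bigoplus_t\Hom(\cF^t,Q)$, where $t$ runs through the one or two indices of the next graded piece. We claim by induction that
\[
 \dim Q_i=|\sP_1|+|\sP_2|+|\sS_i|,\qquad \rk f_i=|\sP_i|+|\sC_i|,
\]
where only the first $j$ letters are counted. This implies $\dim\ker f_{i'}=|\sP_i|+|\sO_{i'}|$. There are three kinds of letters.

(a) \emph{The letter at $t$ is $\sE_i$.} The space of choices is $Q_i$, and the quotient module does not change.

(b) \emph{The letter at $t$ is $\sP_i$.} There is no choice, and the quotient module acquires the summand $\cP^t$.

(c) \emph{The letter at $t$ is $\sS_i$.} We choose a vector $v\in\ker f_{i'}$. The new quotient module is obtained by adjoining $x_t$ to $Q_i$, with $f_i(x_t)=-v$. If $v\in\im f_i$, both ranks stay the same and we mark the letter as opening. Otherwise $\rk f_i$ increases by one and we mark it as closing. The second case can occur if and only if $|\sO_{i'}|>|\sC_i|$ among the first $j$ letters.

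This proves the claim. Let $Y_{\xi,w}$ be the locus where the marking is $w$. It is defined by rank conditions, so it is locally closed and $\Gamma$-stable. It is non-empty exactly for admissible $w$. It is the top of a tower in which each step is a vector bundle or the complement of a proper subbundle in a vector bundle. A letter $\sE_i$, $\sO_i$ or $\sC_i$ contributes $\dim Q_i$, $\rk f_i$ or $\dim\ker f_{i'}$, respectively, to the dimension. The sum of these contributions is (\ref{weight}).
\end{proof}

For $u\in U$ the chain $u\xi$ lies in $X$ if and only if $u^{-1}\theta(u)\xi^\vee\in Y_\xi$. Thus $X$ is the disjoint union of the \emph{strata}
\[
 X_{\xi,w}=\{u\xi;\ u\in U,\ u^{-1}\theta(u)\xi^\vee\in Y_{\xi,w}\}.
\]
They are cut out of $X\cap U\xi$ by rank conditions, so they are locally closed. The proof of the next proposition follows the method of \cite{GHKR}.

\begin{proposition}\label{strata}
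The stratum $X_{\xi,w}$ is non-empty and of pure dimension $\ell(w)$, and $U\cap J$ acts transitively on the set of its irreducible components. On $X_{\xi,w}$ we have $\rho_i=|\sP_i|+|\sC_i|$.
\end{proposition}

\begin{proof}
The last assertion follows from Proposition \ref{local} after translation by $u^{-1}$.

Let $\Lambda=\bigoplus\co e_t$, and let $z\in J$ be the diagonal element with entries $\pi^{t-d-1}$ for $t\leq d$ and $1$ at the fixed indices. Let $U_j$ be the stabilizer in $U$ of the two lattices $z^j\Lambda$ and $z^j\Lambda^\vee$. The groups $U_j$ are $\theta$-stable and increase with $j$, and every bounded subset of $U$ lies in one of them. So $\Gamma\subset U_j$ and $Y_\xi\subset U_j\xi^\vee$ for all large $j$. Fix such a $j$.

We have $U_j=1+\mathfrak n$ for an $\co$-lattice $\mathfrak n$ of nilpotent matrices which is closed under multiplication. For large $b$, the subgroup $U'=1+\pi^b\mathfrak n$ is normal in $U_j$, stable under $\theta$ and contained in $\Gamma$. The quotient $\overline U=U_j/U'$ is the perfection of a connected unipotent group, and $\theta$ is the Frobenius of an $\FF_q$-structure on it. By Lang's theorem, $u\mapsto u^{-1}\theta(u)$ is a finite \'etale Galois covering $\overline U\to\overline U$ with group $\overline U^\theta$. Lang's theorem for the pro-algebraic group $U'$ shows that $U_j\cap J\to\overline U^\theta$ is surjective.

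The stabilizers of $\xi$ and $\xi^\vee$ in $\overline U$ are $\Gamma/U'$ and $\theta(\Gamma)/U'$. They are connected and have the same dimension, say $\gamma$. So the preimage of $Y_{\xi,w}$ under $u\mapsto u\xi^\vee$ is an irreducible subset of $\overline U$ of dimension $\ell(w)+\gamma$. Its preimage under the Lang map is of the same pure dimension, and $\overline U^\theta$ permutes its irreducible components transitively. The quotient of this preimage by $\Gamma/U'$ is $X_{\xi,w}\cap U_j\xi$. This set therefore has pure dimension $\ell(w)$, and $U_j\cap J$ is transitive on its components. Every quasi-compact open subset of $X_{\xi,w}$ is bounded, hence contained in $U_j\xi$ for all large $j$. The proposition follows.
\end{proof}

We call an admissible word \emph{maximal} if no admissible word has larger weight.

\begin{corollary}\label{reduction}
We have $\dim X=\max_w\ell(w)$. The top-dimensional irreducible components of $X$ are the closures of the components of the strata $X_{\xi,w}$ with $w$ maximal. Those which belong to the same word $w$ lie in one $J$-orbit.
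\end{corollary}

\begin{proof}
A quasi-compact open subset of $X$ meets only finitely many strata. So each irreducible component of $X$ has a dense open subset inside one stratum. Now apply Proposition \ref{strata}, and recall that $w$ determines $\xi$ up to a diagonal element of $J$.
\end{proof}

\subsection{Combinatorics of admissible words}

Let $w$ be an admissible word. We give the index $t$ the sign
\[
 \varepsilon_t=\begin{cases}+1&\text{if its letter is }\sE_1,\ \sP_2,\ \sO_1\text{ or }\sC_2,\\ -1&\text{if its letter is }\sE_2,\ \sP_1,\ \sO_2\text{ or }\sC_1.\end{cases}
\]
By (W2) there are $\delta$ fixed indices of sign $+1$ and $\delta'$ of sign $-1$. Let $H_t$ be the value of $|\sS_1|-|\sS_2|$ on the first $t$ letters. By (W1) the path $H$ satisfies $H_0=0$ and $H_t=H_{n-t}$, and it is constant for $d\leq t\leq n-d$. We define the \emph{area} of $w$ by
\[
 \area(w)=\sum_{t=1}^n\varepsilon_t\,\frac{H_{t-1}+H_t}{2}.
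\]
Further, let $e(w)=|\sO_1|-|\sC_2|=|\sO_2|-|\sC_1|$. Let $\kappa(w)=1$ if there are two fixed indices, one with a letter $\sE_i$ and the other with a letter $\sP_j$, and let $\kappa(w)=0$ otherwise.

\begin{proposition}\label{areaformula}
We have $2\ell(w)=rs+\area(w)-e(w)^2-\kappa(w)$.
\end{proposition}

\begin{proof}
Put $\omega(\sx,\sy)=[\sx<\sy]-[\sy<\sx]$, and in (\ref{weight}) write
\[
 2[\sx<\sy]=\big([\sx<\sy]+[\sy<\sx]\big)+\omega(\sx,\sy).
\]
For distinct letters the first summand is $|\sx||\sy|$, except that a pair of fixed indices is not counted. There are $r-k$ letters $\sP_i$, $s-k$ letters $\sE_i$, $k+e(w)$ opening letters and $k-e(w)$ closing letters. So the first summands add up to
\[
 (r-k)(s-k)-\kappa(w)+k(s-k)+k(r-k)+k^2-e(w)^2=rs-e(w)^2-\kappa(w).
\]

We turn to the second summands. The map $t\mapsto t^*$ reverses the order of every pair which is counted. Put $\sD=\sS_1-\sS_2$. Then (W1) gives $\omega(\sx,\sy)=0$ and $\omega(\sS_1,\sx)=-\omega(\sS_2,\sx)=\frac12\omega(\sD,\sx)$ for all loops $\sx,\sy$. The terms which involve a loop therefore add up to
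\[
 \sum_{i=1}^2\big(\omega(\sS_i,\sE_i)+\omega(\sP_i,\sS_i)\big)=\tfrac12\,\omega(\sD,\ \sE_1-\sE_2-\sP_1+\sP_2).
\]
Put $\sO=\sO_1-\sO_2$ and $\sC=\sC_1-\sC_2$, so that $\sD=\sO+\sC$. Since $\omega$ is alternating, the remaining terms add up to
\[
 \sum_{i=1}^2\big(\omega(\sC_i,\sO_i)+\omega(\sO_{i'},\sC_i)\big)=\omega(\sC,\sO)=\tfrac12\,\omega(\sD,\sO-\sC).
\]
In the last two formulas, each letter occurs in the second argument on the right with its sign $\varepsilon$. Finally, $|\sS_1|-|\sS_2|$ equals $H_{t-1}$ on the letters before $t$ and $-H_t$ on the letters after $t$. So the second summands add up to $\area(w)$.
\end{proof}

We estimate the parts of the path above and below zero separately. For $\zeta=\pm1$ let $G_t=\max(\zeta H_t,0)$. Call $t$ a \emph{step} of $G$ if $G_t\neq G_{t-1}$. Denote the number of steps by $2k_\zeta$, and put
\[
 \area_\zeta=\sum_{t=1}^n\zeta\varepsilon_t\,\frac{G_{t-1}+G_t}{2}.
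\]
Then $k=k_++k_-$ and $\area(w)=\area_++\area_-$. By (W3) we have $k\leq m$ and
\begin{equation}\label{counts}
 |\sP_1|\leq m-k,\qquad|\sE_2|\leq n-M-k,\qquad|\sE_1|\leq h-k,\qquad|\sP_2|\leq r-k.
\end{equation}
So the number of loops of sign $\zeta$ is at most $g_\zeta$, where
\[
 g_-=m+n-M-2k,\qquad g_+=m+M-2k.
\]
Let $\delta_\zeta$ be the number of fixed indices of sign $-\zeta$. Thus $\delta_-=\delta$ and $\delta_+=\delta'$.

\begin{lemma}\label{half}
The number $D_\zeta=k_\zeta(k_\zeta+g_\zeta-\delta_\zeta)-\area_\zeta$ has the following properties. \smallskip\\
\emph{(1)} $D_\zeta$ is at least the number of steps of $G$ of sign $-\zeta$. In particular $D_\zeta\geq0$. \smallskip\\
\emph{(2)} If $D_\zeta=0$ and $k_\zeta>0$, there are exactly $g_\zeta$ loops of sign $\zeta$. \smallskip\\
\emph{(3)} If $D_\zeta=0$ and $g_\zeta>0$, then the maximum of $G$ is $k_\zeta$. Moreover $G$ equals $k_\zeta$ at every loop of sign $\zeta$, and vanishes at every loop of sign $-\zeta$ whose index is not fixed.
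\end{lemma}

\begin{proof}
Let $K$ be the maximum of $G$ and put $z=k_\zeta-K\geq0$. A letter $\sS_i$ which is not a step of $G$ contributes zero to $\area_\zeta$. We bound the other contributions.

(a) \emph{Steps.} For $1\leq j\leq K$ at least two steps join the heights $j-1$ and $j$. The other $2z$ steps have mean height at most $K-\frac12$. So the mean heights of all steps add up to at most
\[
 K^2+z(2K-1)=k_\zeta^2-z^2-z.
\]
A step of sign $\zeta$ contributes its mean height. A step of sign $-\zeta$ contributes at least $1$ less than its mean height.

(b) \emph{Loops of sign $\zeta$.} Each contributes its height, so together they contribute at most $g_\zeta K=g_\zeta(k_\zeta-z)$.

(c) \emph{Loops of sign $-\zeta$.} Each contributes the negative of its height, and $\delta_\zeta$ of them are fixed and so have height $G_d$. By symmetry, exactly $k_\zeta$ steps occur among the first $d$ indices, and $G$ attains the value $K$ in that range. Hence $k_\zeta\geq K+(K-G_d)$, that is, $G_d\geq k_\zeta-2z$. So these loops contribute at most $-\delta_\zeta(k_\zeta-2z)$.

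The three bounds add up to
\[
 k_\zeta(k_\zeta+g_\zeta-\delta_\zeta)-z\,(z+1+g_\zeta-2\delta_\zeta).
\]
The subtracted term is non-negative, and it is positive if $z>0$ and $g_\zeta>0$. This proves (1). If $D_\zeta=0$, this term vanishes and all the bounds are attained. Equality in (b) gives (2), because $k_\zeta>0$ implies $K>0$. In the situation of (3) we get $z=0$, and the remaining assertions follow from equality in (b) and (c).
\end{proof}

\subsection{Calculation of $\dim X$}

Put
\[
 y=n-M-\delta,\qquad \eta=y-(M-\delta')=n-2M-\delta+\delta'.
\]
We have $y\geq M-\delta\geq m$. The integer $\eta$ is even and at least $-1$, hence non-negative. It is positive if and only if $2M+\delta<n$.

\begin{proposition}\label{main}
For every admissible word $w$, the integer $\Delta(w)=rs+my-2\ell(w)$ satisfies
\begin{equation}\label{defect}
 \Delta(w)=(m-k)(y-k)+2k_+k_-+\eta k_++D_++D_-+e(w)^2+\kappa(w).
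\end{equation}
All summands on the right are non-negative.
\end{proposition}

\begin{proof}
We have $k_-+g_--\delta=m+y-k-k_+$ and $k_++g_+-\delta'=m+y-\eta-k-k_-$. Therefore
\[
 \area(w)+D_++D_-=k(m+y-k)-2k_+k_--\eta k_+ .
\]
As $k(m+y-k)=my-(m-k)(y-k)$, the formula follows from Proposition \ref{areaformula}. The summands are non-negative by Lemma \ref{half}(1) and because $k\leq m\leq y$.
\end{proof}

It remains to exhibit words of large weight. Let $\sZ=\sP_2$ if $h\leq r$ and $\sZ=\sE_1$ if $h>r$. This is a loop of sign $+1$. Note that $M-m\equiv\delta$ and $n-M-m\equiv\delta'$ modulo $2$. With exponents denoting repetition, put
\begin{align*}
 w^-&=\sZ^{j}\ \sO_2^m\ v^-\ \sC_1^m\ \sZ^{j},& 2j&=M-m-\delta,\\
 w^+&=\sE_2^{j'}\ \sO_1^m\ v^+\ \sC_2^m\ \sE_2^{j'},& 2j'&=n-M-m-\delta'.
\end{align*}
Here $v^-$ consists of $n-M-m$ letters $\sE_2$ and $\delta$ letters $\sZ$, the latter placed at the fixed index with $\nu_t=1$. Similarly $v^+$ consists of $M-m$ letters $\sZ$ and $\delta'$ letters $\sE_2$, the latter placed at the fixed index with $\nu_t=0$.

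Both words are admissible. They have $e=0$, and they have the same value of $\kappa$, which we call $\kappa_0$. Their areas are
\[
 \area(w^-)=m^2+m(n-M-m-\delta)=my,\qquad \area(w^+)=m^2+m(M-m-\delta')=m(y-\eta).
\]
By Proposition \ref{areaformula},
\begin{equation}\label{examples}
 \Delta(w^-)=\kappa_0\in\{0,1\},\qquad\Delta(w^+)=\kappa_0+m\eta .
\end{equation}
We obtain part (1) of Theorem \ref{results}.

\begin{theorem}\label{dim}
The word $w^-$ is maximal, and $\dim X=\lfloor(rs+my)/2\rfloor$.
\end{theorem}

\begin{proof}
Proposition \ref{main} gives $\ell(w)\leq\lfloor(rs+my)/2\rfloor$ for all admissible $w$. By (\ref{examples}) equality holds for $w^-$. Now apply Corollary \ref{reduction}.
\end{proof}

\section{Irreducible components and the KR stratification}\label{sectcomp}

Throughout this section we assume that $m\geq1$. An admissible word $w$ is maximal if and only if $\Delta(w)=\kappa_0$. In particular the summands in (\ref{defect}) then add up to at most $1$.

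\subsection{Top-dimensional components}

\begin{lemma}\label{unique}
If $\eta>0$, then $w^-$ is the only maximal word.
\end{lemma}

\begin{proof}
We have $\eta\geq2$, and hence $y=M-\delta'+\eta>m$. Let $w$ be maximal. If $k_+>0$ or $k<m$, then (\ref{defect}) gives $\Delta(w)\geq2$. So $k=k_-=m$. Now (W3) shows that
\[
 |\sP_1|=0,\qquad|\sE_1|=h-m,\qquad|\sP_2|=r-m,\qquad|\sE_2|=n-M-m.
\]
Thus all loops of sign $-1$ equal $\sE_2$, and all loops of sign $+1$ equal $\sZ$. By (W2), $w$ and $w^-$ agree at the fixed indices. So $\kappa(w)=\kappa_0$, and (\ref{defect}) forces $D_-=0$.

We have $g_-=y+\delta-m>0$. By Lemma \ref{half}(3) the path $H$ reaches $-m$, so all letters $\sS_2$ precede all letters $\sS_1$. The same statement shows that all letters $\sE_2$ lie between these two groups. It also shows that every letter $\sZ$ whose index is not fixed lies before the first $\sS_2$ or after the last $\sS_1$. By Lemma \ref{half}(1), the letters $\sS_2$ are opening and the letters $\sS_1$ are closing. Together with (W1) this gives $w=w^-$.
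\end{proof}

\begin{proof}[Proof of Theorem \ref{results}(2)]
If $2M+\delta<n$, then $\eta>0$, and $J$ acts transitively by Lemma \ref{unique} and Corollary \ref{reduction}. Otherwise $\eta=0$, and both $w^-$ and $w^+$ are maximal by (\ref{examples}). By Proposition \ref{strata}, the generic value of $(\rho_1,\rho_2)$ is $(m,r-m)$ on the components belonging to $w^-$, and $(0,r)$ on those belonging to $w^+$. So these components lie in different $J$-orbits.
\end{proof}

\subsection{Components of smaller dimension}

Consider the following closed unions of KR strata:
\[
 X^-=\{x\in X;\ \rho_2(x)\leq r-m\},\qquad X^+=\{x\in X;\ \rho_1(x)=0\}.
\]

\begin{proposition}\label{extreme}
\emph{(1)} If $\eta>0$, every top-dimensional component of $X$ lies in $X^-$. \smallskip\\
\emph{(2)} If $m\geq2$, every top-dimensional component of $X$ lies in $X^-$ or in $X^+$.
\end{proposition}

\begin{proof}
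The sets $X^\pm$ are closed, so by Corollary \ref{reduction} it suffices to consider the strata $X_{\xi,w}$ with $w$ maximal. Part (1) then follows from Lemma \ref{unique}.

(2) By (\ref{defect}) we have $k_+k_-=0$ and $k\geq m-1\geq1$. Let $\zeta$ be the sign with $k_\zeta=k$, so that every letter $\sS_i$ is a step of the corresponding path $G$. We claim that all these letters have sign $\zeta$. If two of them had sign $-\zeta$, Lemma \ref{half}(1) would give $D_\zeta\geq2$. If exactly one had sign $-\zeta$, we would get $D_\zeta\geq1$. We would also get $e(w)\neq0$, because $e(w)=|\sO_1|-|\sC_2|=|\sO_2|-|\sC_1|$. Both cases contradict $\Delta(w)\leq1$, which proves the claim.

If $k=m$, then $|\sP_1|=0=m-k$. If $k=m-1$, the first summand of (\ref{defect}) is positive, so $D_\zeta=0$. By Lemma \ref{half}(2), the two inequalities in (\ref{counts}) which concern loops of sign $\zeta$ are then equalities. In both cases we conclude, using (W3), that $|\sP_1|=m-k$ if $\zeta=-1$, and that $|\sP_1|=0$ if $\zeta=+1$.

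If $\zeta=-1$, there is no letter $\sC_2$, so $\rho_2=|\sP_2|=r-k-|\sP_1|=r-m$ on $X_{\xi,w}$. If $\zeta=+1$, there is no letter $\sC_1$, so $\rho_1=|\sP_1|=0$ on $X_{\xi,w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{results}(3)]
With the notation used for $w^-$, the word
\[
 \sZ^j\ \sO_2^{m-1}\ \sO_1\ v^-\ \sC_2\ \sC_1^{m-1}\ \sZ^j
\]
is admissible. By Proposition \ref{strata} there is a point $x\in X$ with $\rho_1(x)=m-1$ and $\rho_2(x)=r-m+1$. This point is not in $X^-$, and for $m\geq2$ it is not in $X^+$ either. Under either hypothesis of the theorem, Proposition \ref{extreme} shows that $x$ lies on no top-dimensional component. Hence $X$ is not equidimensional.
\end{proof}

\end{document}
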